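\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\lcm}{lcm}

\title{Odd Torsion in the Dimension Quotients\\ of Metabelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\gamma_n(G)$ and $\delta_n(G)$ be the terms of the lower central series and of the integral dimension series of a group $G$. Passi and Sicking proved that the dimension quotients of a metabelian Lie ring are annihilated by $2$, and a theorem published by Gupta in 1991 asserts that those of a metabelian group are $2$-groups. We show that the latter assertion is false at every odd prime $p$: for all large $n$ there is a finite metabelian $p$-group with $\delta_n(G)\neq\gamma_n(G)$. On the positive side, the dimension quotients of a $d$-generator metabelian group have exponent dividing $\lcm(1,\ldots,d)$. We also prove that $\delta_5(G)\subseteq\gamma_4(G)$ for every group $G$, which answers Problem 20.84 of the Kourovka Notebook.
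\end{abstract}

\section{Introduction}
Let $G$ be a group, $\{\gamma_n(G)\}_{n\geq1}$ its lower central series, and $\varpi(G)$ the augmentation ideal of $\Z[G]$. The dimension subgroup $\delta_n(G)=G\cap(1+\varpi^n(G))$ contains $\gamma_n(G)$. The two agree for $n\leq3$, and for $n=4$ if $G$ is a $p$-group of odd order \cite{Passi68,PassiBook}. E.~Rips \cite{Rips} found a $2$-group with $\delta_4(G)\neq\gamma_4(G)$, and J.~A.~Sjogren \cite{Sjogren} bounded the exponent of the dimension quotient $\delta_n(G)/\gamma_n(G)$ in terms of $n$. It was long held that only $2$-torsion can occur, until L.~Bartholdi and R.~Mikhailov \cite{BM} obtained torsion of every order from the homotopy groups of spheres.

Metabelian groups have been regarded as the class in which the older picture remains correct. For finitely generated metabelian groups the two series eventually coincide \cite{GHP}. Moreover, N.~Gupta \cite{Gupta91} published the theorem that the dimension quotients of a metabelian group are $2$-groups, so that $\delta_n(G)=\gamma_n(G)$ for metabelian $p$-groups with $p$ odd. This theorem is quoted as established in \cite[\S1.1]{BM}, where Gupta's later claims about arbitrary groups are refuted.

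The theory of Lie rings, begun in \cite{BP}, points the same way. I.~B.~S.~Passi and T.~Sicking \cite{PS} proved that $2\delta_n(L)\subseteq\gamma_n(L)$ for all metabelian Lie rings $L$ and all $n$. Recently V.~Ionin, R.~Mikhailov and T.~Petrov \cite{IMP} showed that $\delta_{2c-1}(L)=0$ if $L$ is metabelian of class $c\geq2$, so that $\delta_5(L)\subseteq\gamma_4(L)$ for all Lie rings. They record the last inclusion as open for groups; it is Problem 20.84 in \cite{Kourovka}.

Our main result (Theorem \ref{main}) is that every odd prime occurs in the dimension quotients of metabelian groups. Thus Gupta's theorem is false, and no constant can take the place of $2$ in a group version of the theorem of Passi and Sicking. We have not traced the faulty step in \cite{Gupta91}; our construction is self-contained. We then show that a bound independent of $n$ does hold once the number of generators is fixed (Theorem \ref{rank}). Finally we solve the Kourovka problem (Theorem \ref{five}), which is also a question about metabelian groups, namely those of class three.

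The difference from Lie rings has the following source. Let $x$ be an element of order $p^a$ in an abelian group $Q$, and let $q$ be a small power of $p$. In $\Z[Q]$, each factor $p$ beyond $p^a$ pushes $x^q-1$ about $(p-1)q$ steps down the augmentation filtration. For generators of different orders these gains add up, and they produce relations which involve $p$ generators in an essential way. In the Lie case two generators always suffice \cite[Lemma 2.2]{PS}. We combine such relations by means of a congruence modulo $p$ for the $p$th elementary symmetric polynomial. The idea of trading powers of $p$ against weight underlies the examples in \cite{Rips,Gupta90,BM}; the filtration of $\Z[Q]$ itself is studied in \cite{BT}.

\section{Dimension quotients of metabelian groups}

\begin{theorem}\label{main}
Let $p$ be an odd prime. For every sufficiently large $n$ there is a finite metabelian $p$-group $G$ with $\gamma_n(G)=1$ and $\delta_n(G)\neq1$.
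\end{theorem}

Restricted direct products of these groups give the following.

\begin{coro}
Every abelian group of odd squarefree exponent embeds in a dimension quotient of a nilpotent metabelian group.
\end{coro}

\begin{theorem}\label{rank}
If $G$ is a metabelian group generated by $d$ elements, then the exponent of $\delta_n(G)/\gamma_n(G)$ divides $\lcm(1,\ldots,d)$ for all $n\geq1$.
\end{theorem}

\begin{theorem}\label{five}
For every group $G$ we have $\delta_5(G)\subseteq\gamma_4(G)$.
\end{theorem}

Membership in $\delta_n(G)$ is witnessed in a finitely generated subgroup, and an element of order $p$ in a finitely generated nilpotent group survives in some finite $p$-quotient. For Theorem \ref{main} it is therefore enough to find a metabelian group $G$ with $\gamma_n(G)=1$ and an element of order $p$ in $\delta_n(G)$. We fix the odd prime $p$, write $\T=\mathbb Q/\Z$, and prepare the construction with two lemmas.

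Let $V\subset\Z$ be finite and let $s\in\N^V$, where $0\in\N$. We write $|s|$ for the sum of the entries, $s_J$ for the vector obtained by replacing the entries outside $J$ by $0$, and $1_j$ for the $j$th unit vector. Let $s_j^*$ be the largest power of $p$ not exceeding $s_j$, with $0^*=0$. For real $t,h,h'$ put
\[
 \sigma_s(t)=\max\{s_j^*\mid j<t\},\qquad m_s(h',h)=\int_{h'}^h\sigma_s(t)\,dt,\qquad m_s(h)=m_s(-\infty,h),
\]
the empty maximum being $0$. For nonempty $I\subseteq V$ put $I^\circ=I\setminus\{\max I\}$.

\begin{lemma}\label{config}
There exist a finite set $V\subset\Z$, a family $\F$ of $p$-element subsets of $V$, a number $\nu>0$ and, for each $I\in\F$, an integer $\kappa_I$ and a vector $q^I\in\N^V$ with support $I^\circ$ whose nonzero entries are powers of $p$, such that the following hold for $I,I'\in\F$.
\begin{itemize}
\item[$(i)$] $\sum_{I\supseteq J}\kappa_I\equiv0\pmod p$ whenever $0<|J|<p$, and $\sum_I\kappa_I\equiv1\pmod p$.
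\item[$(ii)$] $q^I_j\geq p^3q^I_{j'}$ for $j>j'$ in $I^\circ$.
\item[$(iii)$] $m_{q^I}(\max I)>\nu$.
\item[$(iv)$] For each $j\in I^\circ$ there is $w=w(I,j)>0$ such that $m_s(\max I)<\nu-w$ and $m_s(j,\max I)<w$ for all $s\leq q^I$ with $s_j<q^I_j$.
\item[$(v)$] Suppose that $I\neq I'$, $\max I'\leq\max I$, $I'^\circ=J\sqcup K$ and $s=q^I-q^{I'}_K\geq0$. Then there is $h\in V$, $h<\max I'$, with
\[ m_{q^{I'}_J}(h,\max I')>m_s(h,\max I).\]
\item[$(vi)$] If $\max I'=\max I$ and $\max I'^\circ>\max I^\circ$, then $|q^{I'}|>|q^I|$.
\end{itemize}
\end{lemma}

\begin{proof}
List the $p$-element subsets $B$ of $\{1,\ldots,2p-1\}$ so that $\min B$ never decreases, and attach to them strictly increasing rational numbers $\theta_B\in(0,1)$. Let $H$ be a large power of $p$ for which all $H^{\theta_B}$ are powers of $p$. In this proof $o$ and $O$ refer to $H\to\infty$.

By a \emph{point} we mean a number $v\in\{1,\ldots,2p-1\}$ or a symbol $v^B$ with $v\in B$. Put $\alpha(v)=v$. For $B=\{v_1<\cdots<v_p\}$ put $\alpha(v_t^B)=v_t-1+\theta_B$ if $t\leq2$, and $\alpha(v_t^B)=v_t+\theta_B$ if $t\geq3$. Order the points by $\prec$ as follows: first $1$, then the points $1^B$ by increasing $\alpha$, then $2$, then the points $2^B$, and so on. If $u$ is the $r$th point, let $\mu(u)=1-\eta^r$, where $\eta=p^{-2p-1}$. Set
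\[
 D(v)=\mu(v)H^v,\qquad D(v^B)=D(v)+\mu(v^B)H^{\alpha(v^B)}.
\]
Then $D$ is increasing, and its increment from the predecessor of $u$ to $u$ is $(1+o(1))\mu(u)H^{\alpha(u)}$. We identify $u$ with the number $-D(u)$ and take $V$ to be the set of points. These numbers are only rational; at the end we multiply them, $\nu$ and all $w(I,j)$ by a common denominator.

Define $\F$ and the coefficients $\kappa_I=\pm1$ by the polynomial identity
\[
 \sum_{I\in\F}\kappa_I\prod_{u\in I}Y_u=\sum_B\Big(\prod_{v\in B}Y_v-(Y_{v_1}-Y_{v_2^B})(Y_{v_2}-Y_{v_1^B})\prod_{t\geq3}(Y_{v_t}-Y_{v_t^B})\Big).
\]
Replace every $Y_u$ by $Y_u+1$. The products of differences do not change. In $\sum_B\prod_{v\in B}(Y_v+1)$, a squarefree monomial of degree $j$ has coefficient $\binom{2p-1-j}{p-1}$. Modulo $p$ this is $0$ for $0<j<p$ and $1$ for $j=0$, which proves $(i)$.

Each $I=\{u_0\prec\cdots\prec u_{p-1}\}\in\F$ contains some point $v^B$, and so comes from a unique $B$. The pair $(u_0,u_1)$ is one of
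\[ (v_1,v_2),\qquad(v_1,v_1^B),\qquad(v_2,v_2^B),\qquad(v_1^B,v_2^B), \]
and $u_t\in\{v_{t+1},v_{t+1}^B\}$ for $t\geq2$. In the fourth case we call $I$ \emph{shifted}. For $t\geq1$ the \emph{type} $\bar u_t$ is $u_t$ itself, except that $\bar u_1=v_2$ if $I$ is shifted. Then $\alpha(\bar u_t)$ increases strictly with $t$, and
\[D(u_t)-D(u_{t-1})=(1+o(1))\mu(\bar u_t)H^{\alpha(\bar u_t)}.\]
Put $q^I_{u_t}=p^{2t}H^{2p-\alpha(\bar u_t)}$. Property $(ii)$ is clear. So is $(vi)$, since in that situation the first gap of $I'$ is negligible compared with the first gap of $I$. For $s\leq q^I$ and a point $u\succeq u_0$ we have
\begin{equation}\label{mass}
 H^{-2p}m_s(u,\max I)=\sum_{t:\ \bar u_t\preceq u}\frac{s^*_{u_t}}{q^I_{u_t}}\,p^{2t}\mu(\bar u_t)+o(1).
\end{equation}
Let $S=\sum_{t=1}^{p-1}p^{2t}$, $\nu=(S-1)H^{2p}$ and $w(I,u_t)=\frac12p^{2t}H^{2p}$. Then $(iii)$ and $(iv)$ follow from (\ref{mass}) and the inequalities
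\[
 \eta S<\tfrac12,\qquad\big(\tfrac12-\tfrac1p\big)p^{2t}>1,\qquad\tfrac1p+\tfrac1{p^2-1}<\tfrac12 .
\]

To prove $(v)$, suppose first that the sequences of types of $I$ and $I'$ differ, for the first time at $t$, and that $K=\emptyset$. If $\bar u'_t\prec\bar u_t$, take $h=\bar u'_t$. The sum in (\ref{mass}) for $I'$ exceeds that for $I$ by $p^{2t}\mu(h)$. If $\bar u_t\prec\bar u'_t$ and $\bar u_t$ is the $r$th point, take for $h$ the last point. The excess is then at least $\eta^r(p^{2t}-\eta S)>0$.

Allowing $K\neq\emptyset$ does not diminish the excess. Indeed, a point $u\in K$ lies in $I^\circ$ and satisfies $q_u^{I'}\leq q_u^I$. Its two types agree: otherwise $u=v_2^B$, the set $I$ is shifted, $I'$ begins with $(v_2,v_2^B)$, and $q^{I'}_u>q^I_u$. If $q^{I'}_u=q^I_u$, both sums lose the same term. If $q^{I'}_u<q^I_u$, then $u=u'_{t'}=u_t$ with $t'<t$. The two losses then occur for the same values of $h$, and they are proportional to $p^{2t'}$ for $I'$ and to the larger number $(1-\frac1p)p^{2t}$ for $I$.

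Suppose now that the sequences of types agree. As $I\neq I'$, the first type is a number $v$. As $\max I'\leq\max I$, the set $I'$ is shifted and comes from some $B'$, and there are two possibilities. Either $I$ comes from $B'$ and begins with $(\min B',v)$, or $I$ is shifted and comes from a set $B$ with $\min B<\min B'$, so that $\theta_B<\theta_{B'}$. Take $h=v^{B'}$, which is not in $K$. Put $d=D(h)-D(v)$ and $q=p^2H^{2p-v}$. Since $D(u'_0)=O(H^{v-1})=o(d)$, the left side of $(v)$ is $q(D(v)+d-o(d))$. The right side is at most $q(D(v)+o(d))$.
\end{proof}

We fix these data. From now on $n$ is large, and $O$ and ``bounded'' refer to $n\to\infty$. Put
\[
 M=\Big\lceil\frac n{(p-1)\nu}\Big\rceil,\qquad\Gamma=(p-1)M,\qquad L=\lceil\log_pn\rceil,\qquad\lambda=\lfloor M^{1/3}\rfloor,
\]
so that $n=\Gamma\nu+O(1)$. For $j\in V$ let $a_j=M^2+Mj$ and $e_j=p^{a_j}$. Let $Q$ be the direct product of cyclic groups $\langle x_j\rangle$ of orders $e_j$. Write $y_j=x_j-1$, $\q=\varpi(Q)$ and
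\[
 d_s(N',N)=\Gamma\,m_s\Big(\frac{N'-M^2}M,\frac{N-M^2}M\Big).
\]
If the nonzero entries of $s$ are powers of $p$, put $\beta_s=\prod_{s_j\neq0}(x_j^{s_j}-1)$.

We regard functions $Q\to\T$ as periodic functions of $k=(k_j)\in\N^V$. They form a right $\Z[Q]$-module, with $(\omega x_j)(k)=\omega(k+1_j)$. We write $\deg\omega\leq d$ if $\omega\q^{d+1}=0$; this is the usual degree of a polynomial map. We abbreviate $\prod_j\binom{k_j}{s_j}$ to $\binom ks$.

In terms of $y=x-1$, the cyclotomic polynomial $\Phi_{p^t}(x)$ equals $y^{\varphi(p^t)}+pu_t(y)$, where $u_t\in\Z[y]$ and $u_t(0)=1$. Hence, for $N\geq L$,
\begin{equation}\label{unit}
 x^{p^N}-1\equiv p^{N-L}(x^{p^L}-1)\,u(y)\pmod{y^n},\qquad u\in\Z[y],\quad u(0)=1 .
\end{equation}
In particular $p^{N-L}$ divides $\binom{p^N}m$ for $0<m<n$.

\begin{lemma}\label{abelian}
Let $s\in\N^V$ be bounded and let $\lambda\leq N\leq2M^2$.
\begin{itemize}
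\item[$(i)$] If the nonzero entries of $s$ are powers of $p$ and $0\leq N'\leq N$, then $p^N\beta_s\in p^{N'}\q^D+\q^n$ for some $D\geq d_s(N',N)-O(L)$.
\item[$(ii)$] Let $\psi=\prod_{s_j\neq0}\psi_j(k_j)$, where $\psi_j:\N\to\Z$ has period $ps_j^*$. Then $\deg(\psi/p^r)=O(r)$ for $r\geq1$. Moreover, there is a function $c:Q\to\T$ of the same variables such that $p^{N-\lambda}c=\psi/p^\lambda$ and
\[ \deg(p^{N'}c)\leq d_s(N',N)+O(\lambda)\qquad(0\leq N'\leq N).\]
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $x=x_j$, $s_j=p^l$, $f=(p-1)p^l$ and $\Psi=\prod_{l<t\leq L}\Phi_{p^t}(x)$. In $\Z[y]/(y^n,\Psi)$ the ideal $\mathfrak d=(p,y^f)$ satisfies $\mathfrak d^{L-l}=y^f\mathfrak d^{L-l-1}$, as one sees by expanding $\Psi$. So $p^{E+L}$ is a multiple of $y^{fE}$ in this ring, for every $E\geq0$. By (\ref{unit}), $p^{a_j}\Psi(x^{s_j}-1)\in\q^n$. For $N_1\geq a_j$ it follows that
\[
 p^{N_1+E+L}(x^{s_j}-1)\in p^{N_1}\q^{fE}(x^{s_j}-1)+\q^n .
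\]
Cut $[N',N]$ at the numbers $a_j$. Apply this inclusion to the pieces in turn, starting from the top and using on each piece an index $j$ which attains the maximum defining $\sigma_s$.

$(ii)$ All indices below run through the support of $s$. Put $f_j=(p-1)s_j^*$. Under each character of a cyclic group of order $ps_j^*$, the element $y^r$ has $p$-adic valuation at least $r/f_j$. So $y^r$ is divisible by $p^{\,r/f_j-O(1)}$ in the integral group ring (see \cite{Weisman} for a sharp form). In the expansion $\psi=\sum_r\psi^{(r)}\binom kr$, the valuation $v(r)$ of $\psi^{(r)}$ therefore satisfies
\[ v(r)\geq\sum_jr_j/f_j-O(1).\]
This gives the first assertion. Let $\Omega$ be the finite set of all $r$ with
\[
 \sum_{i\geq j}r_i/f_i\leq\max(N-a_j,0)+2\lambda\quad\text{for every }j,
\]
and put $c=p^{-N}\sum_{r\in\Omega}\psi^{(r)}\binom kr$. We have $v(r)\geq\lambda$ outside $\Omega$, so $p^{N-\lambda}c=\psi/p^\lambda$.

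To see that $c$ has period $e_j$ in $k_j$, fix all $r_i$ with $i\neq j$. The sum over all $r_j$ is periodic. Suppose that this line meets $\Omega$. Then every omitted $r$ on it violates an inequality whose index is at most $j$, so $v(r)\geq\max(N-a_j,0)+\lambda$. Since also $r_j=O(v(r))$, we get $v(r)-\log_pr_j\geq N-a_j$. But $\binom{k_j+e_j}{r_j}-\binom{k_j}{r_j}$ has valuation at least $a_j-\log_pr_j$. The omitted terms on the line are thus periodic modulo $p^N$, as required.

Finally, only those $r\in\Omega$ with $\sum r_j/f_j\leq N-N'+O(1)$ contribute to $p^{N'}c$. For $0\leq t<\max f_j$, let $j(t)$ be the least $j$ with $f_j>t$. For such $r$,
\[
 |r|=\int\sum_{f_j>t}\frac{r_j}{f_j}\,dt\leq\int\min\big(N-N',\max(N-a_{j(t)},0)\big)\,dt+O(\lambda),
\]
and the last integral equals $d_s(N',N)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\paragraph{The group.}
For bounded $s$ let $\omega_s=\frac1p\binom ks$. Let $\psi_s$ be the product of the least nonnegative residues of the $\binom{k_j}{s_j}$ modulo $p$; the $j$th factor has period $ps_j^*$.

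Let $I\in\F$, $u=\max I$ and $q=q^I$. For $s\leq q$, $s\neq q$, let $c^I(s)$ be the function given by Lemma \ref{abelian}$(ii)$ for $\psi_s$ and $N=a_u+1$. Thus $e_uc^I(s)=\omega_s$. For $j\in I^\circ$ write $c_j=c^I(q-1_j)$, so that $e_uc_j=\omega_qy_j$, and for $j\notin I$ write $c_j=0$. Let $\tilde k_u$ be the least nonnegative residue of $k_u$ modulo $e_u$, and let $\iota_u$ be the indicator function of $\tilde k_u=e_u-1$. Then $\tilde k_uy_u=1-e_u\iota_u$. Define
\[
 F^I_u=\iota_u\omega_q,\qquad F^I_j=-\tilde k_uc_j\quad(j\neq u).
\]
With $t_j=1+x_j+\cdots+x_j^{e_j-1}$ we find, for $j,j'\neq u$,
\begin{equation}\label{cocycle}
\begin{gathered}
 F^I_uy_j-F^I_jy_u=c_j,\qquad F^I_jy_{j'}-F^I_{j'}y_j=-k_u(c_jy_{j'}-c_{j'}y_j),\\
 F^I_ut_u=\omega_q,\qquad F^I_jt_j=-k_u(c_jt_j),\qquad pF^I_u=0,\qquad pF^I_j=-k_u(pc_j).
\end{gathered}
\end{equation}
Here $\tilde k_u$ could be replaced by $k_u$ because $e_u$ annihilates the functions in parentheses.

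For $j\in I^\circ$ let $C(I,j)$ be the module generated by the $c^I(s)$ with $s_j<q_j$. Let $B(I,j)$ be the module generated by the functions $k_uc$ with $c\in C(I,j)$ and $e_uc=0$. By Lemmas \ref{config}$(iv)$ and \ref{abelian}$(ii)$ there is a fixed $\varepsilon>0$ such that, for $b\in B(I,j)+C(I,j)$,
\begin{equation}\label{degrees}
 \deg b\leq n-\Gamma w(I,j)-\varepsilon n,\qquad\deg(p^{a_j-\lambda}b)\leq\Gamma w(I,j)-\varepsilon n .
\end{equation}
In particular, all functions in (\ref{cocycle}) belong to the module $A_0$ of functions on $Q$ of degree at most $(1-\varepsilon)n$.

Let $\langle x_\infty\rangle$ be infinite cyclic, with coordinate $k_\infty$, and let $Q_1=\langle x_\infty\rangle\times Q$. Let $A$ be the group of functions $Q_1\to\T$ of degree at most $n-2$. In the semidirect product $Q_1\ltimes\T^{Q_1}$ put
\[
 F_j=\sum_{I\in\F}F^I_j,\qquad g_j=x_jF_j,\qquad G=\langle A,\ x_\infty,\ g_j\ (j\in V)\rangle .
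\]
We have $[g_i,g_j]=F_iy_j-F_jy_i\in A_0$ and $g_j^{e_j}=F_jt_j\in A_0$. Hence, for $r\geq2$, the group $\gamma_r(G)$ consists of functions of degree at most $n-1-r$. Thus \emph{$G$ is metabelian and $\gamma_n(G)=1$}. Conversely, a function $\omega$ on $Q$ of degree $d\leq n-2$ lies in $\gamma_{n-1-d}(G)$, since it is obtained from $\binom{k_\infty}{n-2-d}\omega\in A$ by commuting $n-2-d$ times with $x_\infty$.

We shall prove that the constant function $\omega_0=1/p$ belongs to $\delta_n(G)$.

\paragraph{Calculations in the group ring.}
We work in $\R=\Z[G]/\varpi^n(G)$ and denote its augmentation ideal by $\varpi$. For $\omega\in A$ let $[\omega]\in\R$ be the group element $\omega$ minus $1$. Let $g^k$ be the product of the $g_j^{k_j}$ in decreasing order of $j$, and write $g^k=x^kF^{(k)}$, so that
\[
 F^{(k)}=\sum_jF_j\,(1+x_j+\cdots+x_j^{k_j-1})\prod_{j'<j}x_{j'}^{k_{j'}} .
\]
Let $P$ be the polynomial ring over $\Z$ in the $x_j$, $j\in V$. Extend $x^k\mapsto g^k$ to an additive map $f\mapsto\hat f$ from $P$ to $\R$, and put $\langle f,\omega\rangle=\hat f\,[\omega]$. For $\omega\in A_0$ we have
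\begin{equation}\label{weight}
 \langle y^sf,\omega\rangle=0\quad\text{if }|s|>\deg\omega .
\end{equation}
Call a function on $Q$ \emph{small} if its degree is at most $M^{3/4}$. For $i\in V$ let $B_i$ be the sum of all $B(I,j)$ with $j\leq i$, and let $Z_i$ be the sum of $p^{a_i-3L}B_i$ and the module of small functions. By (\ref{cocycle}), $pF^{(k)}\in B_i$ if $k$ is supported on indices $\leq i$. We also fix $\ell=\lceil2/\varepsilon\rceil$, so that every product of $\ell$ elements $[b]$, $b\in A_0$, vanishes.

\begin{lemma}\label{ring}
Let $i\in V$.
\begin{itemize}
\item[$(i)$] For $b,b'\in B_i$ and $N\geq a_i-4L$ we have $p^N[b][b']=0$ and $[p^Nb]=p^N[b]$. Consequently $[\omega][\omega']=0$ for $\omega\in Z_i$ and $\omega'\in Z_i+B_i$, and $\langle\ ,\ \rangle$ is biadditive on $P\times Z_i$.
\item[$(ii)$] Let $I\in\F$, $i=\max I$ and $\beta=\beta_{q^I}=\sum_k\beta^{(k)}x^k\in P$. For every multiple $m$ of $p^{a_i-2L}$,
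\[ m\hat\beta=\sum_k\beta^{(k)}\langle x^k,mF^{(k)}\rangle .\]
\item[$(iii)$] Let $f\in P$ involve only the $x_j$ with $j\leq i$. Let $c$ be a function on $Q$ of degree at most $n-2$, and let $N\geq2L$ satisfy $p^{N-L}c\in Z_i$. Suppose that, for some $N'$ and $D$, we have $p^{N-2L}f\in p^{N'}\q^D+\q^n$ in $\Z[Q]$ and $\deg(p^{N'}c)<D$. Then $\langle f,p^Nc\rangle=0$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $b\in B(I,j)$ and $b'\in B(I',j')$ with $j,j'\leq i$. By symmetry assume that $w(I,j)\leq w(I',j')$. Then (\ref{degrees}) gives $[p^{a_i-\lambda}b][b']=0$. Since $[b]^\ell=0$, we may use (\ref{unit}) with $\ell$ in place of $n$ and a bounded $L_0$ in place of $L$. Modulo $y^\ell$, the polynomial $(x^{p^{L_0}}-1)/y$ divides $p^{L_0\ell}$. Hence $p^{a_i-\lambda+O(1)}[b]$ is a multiple of $[p^{a_i-\lambda}b]$, and $p^{a_i-\lambda+O(1)}[b][b']=0$.

This extends to all $b,b'\in B_i$, because $[b_1+b_2]=[b_1]+[b_2]+[b_1][b_2]$. The expansion $[p^Nb]=\sum_{0<r<\ell}\binom{p^N}r[b]^r$ now gives the second equation. For the consequences, note also that $[\omega][\omega']=0$ if $\omega$ is small and $\omega'\in A_0$.

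$(ii)$ The elements $x^k$ need not lie in $G$, but we can construct substitutes for $p^{2\ell}x^k$ in $\R$. For $b\in A_0$ put
\[
 \Upsilon(b)=\sum_{r<\ell}p^{2\ell}\binom{-1/p}r[b]^r,\qquad\text{and let}\quad X(k)=g^k\,\Upsilon(pF^{(k)}).
\]
The coefficients are integers. Truncating the power series identity
\[(1+Y')\big((1+Y)(1+Y')^p\big)^{-1/p}=(1+Y)^{-1/p}\]
gives $(1+[b'])\Upsilon(b+pb')=\Upsilon(b)$ for $b,b'\in A_0$. Adding $e_j$ to $k_j$ multiplies $g^k$ on the right by some $b'\in A_0$ and adds the same $b'$ to $F^{(k)}$. Therefore $X$ is periodic, and it defines an additive map $X:\Z[Q]\to\R$. We claim that
\begin{equation}\label{filtered}
 X(\q^D)\subseteq\varpi^D\quad\text{for all }D.
\end{equation}

Say that a map $\N^V\to\R$ has \emph{level} $w$ if, for all $r\geq0$, its $r$-fold partial differences take values in $\varpi^{w+r}$. Levels add under multiplication, and $k\mapsto g^k$ has level $0$. Suppose that $w\geq1$ and that the $r$-fold differences of a map $b:\N^V\to A$ lie in $\gamma_{w+r}(G)$ for all $r$. Then $[b]$ has level $w$. This follows from the formula $\partial[b]=(1+[b])[\partial b]$ for a partial difference $\partial$, by induction on $r$ for all such $b$ at once. For $r\geq1$, the $r$-fold differences of $pF^{(k)}$ lie in $A_0\q^{r-1}\subseteq\gamma_{r+1}(G)$. So $[pF^{(k)}]$ has level $1$ and $X$ has level $0$, which is (\ref{filtered}).

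By Lemmas \ref{config}$(iii)$ and \ref{abelian}$(i)$, we have $mp^{-2\ell}\beta\in\q^n$, so $X$ annihilates this element. For the monomials $x^k$ of $\beta$, part $(i)$ gives $X(mp^{-2\ell}x^k)=g^k(m-[mF^{(k)}])$. This proves $(ii)$.

$(iii)$ Put $Y=[p^{N-2\ell}c]$. By (\ref{unit}), up to unit factors on the right, we have $[p^Nc]=p^{2\ell}Y$ and $Y=p^{N-2\ell-L}[p^Lc]$. By $(i)$, $[pF^{(k)}]Y=0$ for the monomials $x^k$ of $f$. Hence, by (\ref{filtered}),
\[
 p^{2\ell}\hat f\,Y=X(f)Y\in\varpi^Dp^{N'}[p^Lc]\,\R=\varpi^D[p^{N'+L}c]\,\R=0 .\qedhere
\]
\end{proof}

Call a bounded vector $s$ with support $J$ \emph{admissible} if $|J|<p$, its nonzero entries are powers of $p$, $s_j\geq p^3s_{j'}$ for $j>j'$ in $J$, and $m_s(j)<\nu$ for all $j\in J$.

\begin{lemma}\label{small}
\begin{itemize}
\item[$(i)$] Fix $j\in V$, $r\geq1$, a power $q$ of $p$, and an integer-valued polynomial $\chi$ in the $k_i$ with $i>j$. Let $s$ and $\psi$ be as in Lemma \ref{abelian}$(ii)$, where $s$ is supported on indices $\leq j$, all $s_i^*<q$, and $m_s(j)<\nu$. Then $\langle(x_j^q-1)f,\chi\psi/p^r\rangle=0$ for all $f\in P$.
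\item[$(ii)$] For admissible $s$, the element $E_J=\langle y^s,\omega_s\rangle$ depends only on the support $J$ of $s$, and $pE_J=0$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Take $c$ from Lemma \ref{abelian}$(ii)$ with $N=a_j+\lfloor M^{2/3}\rfloor$. Since $p^Nc=0$ and $a_i\geq a_j+M$ for $i>j$, the product $\chi c$ is a function on $Q$. Its degree is at most $\Gamma m_s(j)+O(M^{2/3})\leq n-2$. We have $p^{N-r}\chi c=\chi\psi/p^r$, and $p^{N-r-L}\chi c$ is small. Moreover
\[ \deg(p^{a_j}\chi c)\leq(p-1)(q/p)M^{2/3}+O(\lambda),\]
whereas $p^{N-r-2L}(x_j^q-1)\in p^{a_j}\q^D+\q^n$ with $D\geq(p-1)qM^{2/3}-O(L)$. Apply Lemma \ref{ring}$(iii)$ with $i=\max V$.

$(ii)$ All functions occurring here are small, so the pairing is biadditive and $pE_J=0$. Starting from the least element of $J$, we lower the entries of $s$ to $1,p^3,p^6,\ldots$. It suffices to show that $s_j=pq$ may be replaced by $q$ if $q\geq p^3s_i$ for all $i<j$. Put
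\[
 \chi=\prod_{i>j}\binom{k_i}{s_i},\qquad\psi=\psi_{s_{\{i<j\}}},\qquad Y=\prod_{i\neq j}y_i^{s_i},\qquad\omega=\frac{\chi\psi\lfloor k_j/q\rfloor}{p^2}.
\]
By Lucas' theorem, $\omega_s=\chi\psi\lfloor k_j/(pq)\rfloor/p$. The function $\lfloor k_j/q\rfloor-p\lfloor k_j/(pq)\rfloor$ has period $pq$, so $(i)$ gives
\[
 \langle y^s,\omega_s\rangle=\langle(x_j^{pq}-1)Y,\omega_s\rangle=\langle(x_j^{pq}-1)Y,\omega\rangle .
\]
Now $x_j^{pq}-1\equiv y_j^{pq}+p(x_j^q-1)u(y_j)\pmod{p^2}$ with $u(0)=1$. An integer function whose period $e$ is a power of $p$ has degree less than $2e$ modulo $p^2$. Applying this to the factors of $\psi$ and to the difference of $\lfloor k_j/q\rfloor$, we get
\[\deg\omega\leq\sum_{i>j}s_i+2q+\sum_{i<j}2ps_i<\sum_{i>j}s_i+3q\leq|s|.\]
By (\ref{weight}) the term $y_j^{pq}$ contributes nothing, and what remains is $\langle y_j^qY,p\omega\rangle$. This is the element attached to the lowered vector.
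\end{proof}

\paragraph{The relations.}
We now show that every $I'\in\F$ satisfies
\begin{equation}\label{relation}
 \sum_{J\subsetneq I'}E_J=0 .
\end{equation}
Put $i=\max I'$, $q'=q^{I'}$ and $\beta=\beta_{q'}$. We evaluate $(g_i^{e_i}-1)\hat\beta$ in two ways, by $g_i^{e_i}=F_it_i$, and by the binomial theorem and Lemma \ref{ring}$(ii)$. Let $F^{I,(k)}$ be the contribution of $I$ to $F^{(k)}$. All functions involved lie in $Z_i$, so we obtain $\sum_{I\in\F}(S_I+T_I)=0$, where
\[
 S_I=[F^I_it_i]\,\hat\beta,\qquad T_I=-\sum_{0<m<n}\sum_k\beta^{(k)}\Big\langle y_i^mx^k,\binom{e_i}mF^{I,(k)}\Big\rangle .
\]
Fix $I$, and put $u=\max I$ and $q=q^I$. If $u<i$, then $F^I_i=0$ and $p^{a_i-L}F^I_j=0$ for all $j$, so $S_I=T_I=0$. Assume that $u\geq i$.

For a partition $I'^\circ=J\sqcup K$ write $f_K=\beta_{q'_J}x^{q'_K}$. Expanding the product of the elements $x_j^{q'_j}\otimes x_j^{q'_j}-1\otimes1$ gives the first of the identities
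\begin{equation}\label{coproduct}
 \sum_k\beta^{(k)}x^k\otimes x^k=\sum_Kf_K\otimes\beta_{q'_K},\qquad\omega_q\beta_{q'_K}=\omega_{q-q'_K}.
\end{equation}
The second holds because $\beta_{q'_K}\equiv y^{q'_K}\pmod p$. Here $\omega_s$ and $c^I(s)$ are read as $0$ if $s$ has a negative entry.

If $u>i$, then $F^I_it_i=p^{a_i-2L}b$ with $b\in B_i$. So $S_I=[b]\,p^{a_i-2L}\hat\beta=0$ by Lemma \ref{ring}$(i)$ and $(ii)$. If $u=i$, then $F^I_it_i=\omega_q$ and
\begin{equation}\label{S}
 S_I=\sum_K\langle f_K,\omega_{q-q'_K}\rangle .
\end{equation}

To deal with $T_I$, let $C$ be the sum of the $C(I,j)$ with $j\leq i$. For $c\in C$ and a polynomial $f$ in the $x_j$ with $j<i$, put
\[
 \{f,c\}=\sum_{0<m<n}\Big\langle y_i^mf,\binom{e_i}mk_uc\Big\rangle .
\]
This biadditive expression depends on $c$ only through $e_uc$. Indeed, the $\omega_s$ are linearly independent modulo $p$, so the kernel of $e_u$ on $C$ is generated as a module by elements $pc^I(s)$ and $c^I(s)y_j-c^I(s-1_j)$. Each of these lies in a single $C(I,j')$ with $j'\leq i$. Hence $e_uc=0$ implies $k_uc\in B_i$, and then Lemma \ref{ring}$(i)$ gives
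\[
 \{f,c\}=(g_i^{e_i}-1)\hat f\,[k_uc]=[F_it_i]\,\hat f\,[k_uc]=0 .
\]
For the monomials $x^k$ of $\beta$ we have $F^{I,(k)}=-\tilde k_uc$, where $c\in C$ and $e_uc=\omega_q(x^k-1)$. By (\ref{coproduct}), therefore,
\begin{equation}\label{T}
 T_I=\sum_{K\neq\emptyset}\{f_K,c^I(q-q'_K)\}.
\end{equation}

\emph{Suppose that $I\neq I'$.} We show that every term of (\ref{S}) and (\ref{T}) vanishes. Let $K\neq\emptyset$ and $s=q-q'_K\geq0$. Choose $h$ by Lemma \ref{config}$(v)$. By Lemma \ref{abelian} there is $D$ with
\[
 p^{a_i-4L}f_K\in p^{a_h}\q^D+\q^n,\qquad\deg\big(p^{a_h}c^I(s)\big)+1<D .
\]
Lemma \ref{ring}$(iii)$, with $c=k_u\,pc^I(s)$ and $N=a_i-L-1$, shows that the term of (\ref{T}) is zero. If $u=i$, the same lemma with $c=c^I(s)$ and $N=a_i$ disposes of the term of (\ref{S}).

There remains $\langle\beta,\omega_q\rangle$ when $u=i$. If $\max I'^\circ>\max I^\circ$, this equals $\langle y^{q'},\omega_q\rangle$, which is zero by Lemma \ref{config}$(vi)$ and (\ref{weight}). Otherwise use Lemma \ref{config}$(v)$ with $K=\emptyset$. It shows that $\sigma_{q'}$ exceeds $\sigma_q$ somewhere, so there is $j\in I'^\circ$ with $q'_j>q_{j'}$ for all $j'\leq j$. By Lemma \ref{config}$(iv)$, $m_q(j)\leq m_q(\max I^\circ)<\nu$. Hence the term vanishes by Lemma \ref{small}$(i)$, with $\chi=\prod_{j'>j}\binom{k_{j'}}{q_{j'}}$.

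\emph{Suppose that $I=I'$.} Now $q-q'_K=q_J$, which is admissible by Lemma \ref{config}$(ii)$ and $(iv)$. Since $f_K\equiv y^{q_J}x^{q_K}\pmod p$, the term of (\ref{S}) equals $E_J$, by (\ref{weight}).

We claim that the term of (\ref{T}) equals $E_{J\cup\{i\}}$. Put $\psi=\psi_{q_J}$. By the first assertion of Lemma \ref{abelian}$(ii)$, we can fix $l$, independent of $n$, such that $p^l\geq p^3|q|$ and
\[ \deg(k_i\psi/p^{l+1+v})<vp^l\quad\text{for all }v\geq1 .\]
We have $p^{a_i-L}c^I(q_J)=\psi/p^{L+1}$. So (\ref{unit}) gives, for some $U\in\Z[y_i]$ with $U(0)=1$,
\[
 \{f_K,c^I(q_J)\}=\Big\langle U\,(x_i^{p^l}-1)\prod_{l<t\leq L}\big(y_i^{\varphi(p^t)}+pu_t(y_i)\big)f_K,\ \frac{k_i\psi}{p^{L+1}}\Big\rangle .
\]
Expand the product. A term in which the first summand is chosen $v\geq1$ times is divisible by $p^{L-l-v}y_i^{vp^l}$, and contributes nothing by (\ref{weight}). We are left with
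\[ \langle U'(x_i^{p^l}-1)f_K,\ k_i\psi/p^{l+1}\rangle,\qquad U'\in\Z[y_i],\quad U'(0)=1 .\]
Since $K\neq\emptyset$, we have $m_{q_J}(i)<\nu$. The function $k_i-p^l\lfloor k_i/p^l\rfloor$ has period $p^l$, so Lemma \ref{small}$(i)$ allows us to replace $k_i/p^{l+1}$ by $\lfloor k_i/p^l\rfloor/p$. The result is $\langle y^s,\omega_s\rangle$ for the admissible vector $s=q_J+p^l1_i$, as claimed. This proves (\ref{relation}).

Finally, multiply (\ref{relation}) by $\kappa_{I'}$ and sum over $I'\in\F$. By Lemma \ref{config}$(i)$, and since $pE_J=0$, we obtain $E_\emptyset=0$. But $E_\emptyset=[\omega_0]$. Thus the element $\omega_0$ of order $p$ lies in $\delta_n(G)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{rank}}

The notation of the preceding proof is no longer in force. We may assume that $n\geq2$ and $\gamma_n(G)=1$. Choose a free group $F$ on $x_1,\ldots,x_d$ and an epimorphism $\pi:F\to G$ such that $G/G'$ is the direct product of the cyclic groups generated by the images of the $x_i$. Let $e_i$ be their orders, with $e_i=0$ for infinite order. Put $\ff=\varpi(F)$, $P=\Z[F/F']$, $\m=\varpi(F/F')$ and $y_i=x_i-1$. Let $J$ be the ideal of $P$ generated by the $f_i=x_i^{e_i}-1$.

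Write $G'$ additively, and let $\mathfrak a$ be the kernel of $\Z[G]\to\Z[G/G']$. There is an additive map $\rho:\mathfrak a\to G'$ with $\rho(g(a-1))=a$ for $g\in G$, $a\in G'$; it annihilates $\varpi(G)\mathfrak a$. For $v\in J\cap\m^n$, choose a lift $\tilde v\in\ff^n$ and put $\kappa(v)=\rho\pi(\tilde v)$.

This does not depend on the lift. An element of $\ff^n$ is a combination of products of at least $n$ factors $x_i^{\pm1}-1$. Interchanging two adjacent factors changes such a product by an element which $\rho\pi$ sends into $\gamma_n(G)=1$. Once all factors are ordered by their indices, the element is determined by its image in $P$. Clearly $\kappa$ vanishes on $W=\m(J\cap\m^{n-1})$.

For $k\geq0$ let $\theta_i$ be the endomorphism of $P$ which sends $x_i$ to $x_i^k$ and fixes the other generators. We claim that
\begin{equation}\label{linear}
 \theta_i(v)\equiv kv\pmod W\qquad\text{for }v\in J\cap\m^n\cap y_iP .
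\end{equation}
Indeed, $v=f_ig+y_iv'$ with $g\in P$ and $v'\in J$. Both $\theta_i(f_ig)-kf_ig$ and $\theta_i(y_iv')-ky_iv'$ belong to $y_iJ$, and $y_iJ\cap\m^n=y_i(J\cap\m^{n-1})\subseteq W$.

Let $z\in\delta_n(G)$ and write $z-1=\pi(\tilde v)$ with $\tilde v\in\ff^n$. The image $v\in P$ lies in $J\cap\m^n$. The substitutions $x_i\mapsto1$ preserve this ideal and decompose $v$ as $\sum_Iv_I$, where $v_I\in J\cap\m^n$ involves only the $x_i$ with $i\in I$ and is divisible by $\prod_{i\in I}y_i$. If $|I|\leq1$, then $v_I\in W$.

The linear extension of the map $g\mapsto g^k$ on $F$ preserves $\ff^n$, being the $k$-fold diagonal followed by multiplication. It takes $\tilde v$ to a lift of $z^k-1$. Hence (\ref{linear}) gives
\[
 kz=\kappa(\theta_1\cdots\theta_dv)=\sum_{2\leq|I|\leq d}k^{|I|}\kappa(v_I)\qquad\text{for all }k\geq0 .
\]
Let $b=\lcm(1,\ldots,d)$, and let $\partial$ be the difference operator in $k$. Apply the integral operator $\sum_{j=1}^d(-1)^{j-1}\frac bj\partial^j$ and set $k=0$. On polynomials of degree at most $d$ this extracts $b$ times the linear coefficient. Thus $bz=0$. \hfill$\Box$

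\subsection{Proof of Theorem \ref{five}}

Suppose that the theorem fails. Then there is a finite $p$-group $G$ with $\gamma_4(G)=1$ and an element $1\neq z\in\delta_5(G)\subseteq\gamma_3(G)$. By \cite{Passi68}, $p=2$. We construct a function $G\to\T$ which annihilates $\varpi^5(G)$ but not $z-1$. Its quadratic part comes from splitting an alternating form, as in the Lie ring argument of \cite{IMP}. For groups this form has to be corrected, and a cubic term is needed.

Write $A=G'$ additively and put $\bar A=A/\gamma_3(G)$. Let $g_1,\ldots,g_m$ represent a basis of $G/A$, with orders $e_1\geq\cdots\geq e_m\geq2$. Put $\xi_i=g_i^{e_i}\in A$ and $w_{ij}=[\xi_i,g_j]\in\gamma_3(G)$. Then $e_j[a,g_j]=0$ for $a\in A$, and $w_{ij}=e_i[g_i,g_j]+\binom{e_i}2[g_i,g_j,g_i]$. For $i<j$ let
\[ \eta_{ij}=w_{ij}+(e_i/e_j)w_{ji}.\]
Triple commutators involving $g_j$ are annihilated by $e_j$. Hence $2\eta_{ij}=0$, and $\eta_{ij}=0$ unless $e_i=e_j$.

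\begin{lemma}\label{matrix}
Let $(k_{ij})$ be an integer matrix such that $\sum_ik_{ij}\bar\xi_i\in e_j\bar A$ for every $j$. Suppose that, for $i<j$, the number $d_{ij}=k_{ij}-(e_j/e_i)k_{ji}$ is an integer, and is even if $e_i=e_j$. Then $\sum_{i<j}d_{ij}w_{ij}=0$.
\end{lemma}

\begin{proof}
We have $\sum_ik_{ij}w_{ij}=0$ for every $j$, and $w_{jj}=0$. So the sum in question equals the sum of the $k_{ji}\eta_{ij}$ over the pairs $i<j$ with $e_i=e_j$.

Fix $e$ and let $E=\{i\mid e_i=e\}$. Let $K$ be the group of all $v\in\Z^m$ such that $\sum v_i\bar\xi_i\in e\bar A$ and all $u_i=e_iv_i/e$ are integers. For $v\in K$, writing $\sum v_i\bar\xi_i=e\bar a$, we have
\[
 0=\sum_je_jv_j[a,g_j]=\sum_{i,j}v_iu_jw_{ij}=\sum_{i<j}v_iu_j\eta_{ij}=\sum_{i<j,\ i,j\in E}v_iv_j\eta_{ij}.
\]
For the last step, note that $v_i$ or $u_j$ is even if $e_i=e_j\neq e$.

Let $\bar K$ be the image of $K$ in $\mathbb F_2^E$. Modulo $2$, the matrix $(k_{ij})_{i,j\in E}$ is symmetric and its columns lie in $\bar K$. It is therefore a symmetric element of $\bar K\otimes\bar K$, and so a sum of matrices $v\otimes v$ with $v\in\bar K$. Thus the pairs in $E$ contribute $0$.
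\end{proof}

Choose a homomorphism $\chi:A\to\T$ with $\chi(z)\neq0$. Let $X_1,\ldots,X_m$ be the standard basis of $\Z^m$, and put
\[
 \tilde V=\Z^m\oplus\bar A,\qquad r_i=e_iX_i-\bar\xi_i,\qquad V=\tilde V/\langle r_1,\ldots,r_m\rangle .
\]
Suppose that $\sum_{i<j}d_{ij}e_iX_i\wedge X_j$ vanishes in the quotient of $\Lambda^2V$ by the image of $\Lambda^2\bar A$, where $d_{ij}$ is even if $e_i=e_j$. In $\Lambda^2\tilde V/\Lambda^2\bar A$ this element then has the form $\sum_ir_i\wedge(\sum_jk_{ij}X_j+\bar a_i)$. Comparing components shows that $(k_{ij})$ satisfies the hypotheses of Lemma \ref{matrix}, with the given $d_{ij}$. Since $\T$ is divisible, there is consequently an alternating form $\omega:V\times V\to\T$, vanishing on $\bar A\times\bar A$, such that
\[
 e_i\omega(X_i,X_j)=\chi(w_{ij})+\tfrac12\epsilon_{ij}\qquad(i<j),
\]
where $\epsilon_{ij}\in\{0,1\}$, and $\epsilon_{ij}=0$ unless $e_i=e_j$.

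A decomposition of $V$ into cyclic groups gives a bilinear form $H$ on $V$ with $\omega(v,v')=H(v,v')-H(v',v)$. A second form with this property is defined on $\tilde V$ by
\[
 H_0(k+\bar a,k'+\bar a')=\sum_{i<j}k_ik'_j\,\omega(X_i,X_j)+\omega(k,\bar a').
\]
Thus $H_0-H$ is symmetric on $\tilde V$. Since $\T$ is divisible, it equals $\psi(v+v')-\psi(v)-\psi(v')$ for a quadratic function $\psi:\tilde V\to\T$. As $e_i\omega(X_i,\bar a)=\omega(\bar\xi_i,\bar a)=0$, we obtain
\begin{equation}\label{psi}
 \psi(k+\bar a+r_i)-\psi(k+\bar a)=\psi(r_i)+\sum_{j>i}k_j\big(\chi(w_{ij})+\tfrac12\epsilon_{ij}\big).
\end{equation}
Choose $\lambda_i\in\T$ with $e_i\lambda_i=\chi(\xi_i)-\psi(r_i)$. For $(k,a)\in\Z^m\times A$ set
\[
 \phi(k,a)=\chi(a)+\psi(k+\bar a)+\sum_{i<j}\frac{\epsilon_{ij}}{e_i}\binom{k_i}2k_j+\sum_ik_i\lambda_i .
\]
The pair $(k,a)$ represents the element $g_1^{k_1}\cdots g_m^{k_m}a$ of $G$. Two pairs represent the same element exactly when they are related by moves
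\[ (k,a)\mapsto\Big(k+e_iX_i,\ a-\xi_i-\sum_{j>i}k_jw_{ij}\Big)\]
and their inverses. Such a move changes the cubic term by $\frac12\sum_{j>i}\epsilon_{ij}k_j$. By (\ref{psi}) it leaves $\phi$ unchanged, so $\phi$ is a function on $G$.

The pairs $(k,a)$ are coordinates on the subgroup $\tilde G$ of $\Z^m\times G$ generated by the $(X_j,g_j)$. Right multiplication by the $j$th generator adds $X_j$ to $k$, and adds
\[ [a,g_j]+[g_{j+1}^{k_{j+1}}\cdots g_m^{k_m},g_j]\]
to $a$. The first summand is linear in $\bar a$. The second is quadratic in $k$, and linear modulo $\gamma_3(G)$. So $k$, $\bar a$ and $a$ are polynomial maps on $\tilde G$, in the sense of \cite{PassiBook}, of degrees at most $1$, $2$ and $3$. The degree of a composite is at most the product of the degrees. Hence $\phi$ has degree at most $4$, that is, its linear extension annihilates $\varpi^5(G)$. But $\phi(z)-\phi(1)=\chi(z)\neq0$, a contradiction. \hfill$\Box$

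\begin{thebibliography}{99}

\bibitem{BT} Anthony Bak and Guoping Tang: Solution to the presentation problem for powers of the augmentation ideal of torsion free and torsion abelian groups, {\it Adv. Math.} {\bf 189} (2004), 1--37.

\bibitem{BM} Laurent Bartholdi and Roman Mikhailov: Group and Lie algebra filtrations and homotopy groups of spheres, {\it J. Topol.} {\bf 16} (2023); arXiv:1805.10894.

\bibitem{BP} Laurent Bartholdi and Inder Bir S. Passi: Lie dimension subrings, {\it Int. J. Algebra Comput.} {\bf 25} (2015), 1301--1325.

\bibitem{Gupta90} Narain Gupta: The dimension subgroup conjecture, {\it Bull. London Math. Soc.} {\bf 22} (1990), 453--456.

\bibitem{Gupta91} Narain Gupta: A solution of the dimension subgroup problem, {\it J. Algebra} {\bf 138} (1991), 479--490.

\bibitem{GHP} N. D. Gupta, A. W. Hales and I. B. S. Passi: Dimension subgroups of metabelian groups, {\it J. Reine Angew. Math.} {\bf 346} (1984), 194--198.

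\bibitem{IMP} Vasily Ionin, Roman Mikhailov and Tima Petrov: Dimension subrings of Lie rings, arXiv:2610.02042.

\bibitem{Kourovka} E. I. Khukhro and V. D. Mazurov (eds.): {\it Unsolved Problems in Group Theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{Passi68} I. B. S. Passi: Dimension subgroups, {\it J. Algebra} {\bf 9} (1968), 152--182.

\bibitem{PassiBook} I. B. S. Passi: {\it Group Rings and Their Augmentation Ideals}, Lecture Notes in Math. {\bf 715}, Springer, 1979.

\bibitem{PS} Inder Bir S. Passi and Thomas Sicking: Dimension quotients of metabelian Lie rings, {\it Int. J. Algebra Comput.} {\bf 27} (2017); arXiv:1602.04919.

\bibitem{Rips} E. Rips: On the fourth integer dimension subgroup, {\it Israel J. Math.} {\bf 12} (1972), 342--346.

\bibitem{Sjogren} J. A. Sjogren: Dimension and lower central subgroups, {\it J. Pure Appl. Algebra} {\bf 14} (1979), 175--194.

\bibitem{Weisman} Carl S. Weisman: Some congruences for binomial coefficients, {\it Michigan Math. J.} {\bf 24} (1977), 141--151.

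\end{thebibliography}
\end{document}
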